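# Asymptotically Error-Transparent Universal Control of a Bosonic Logical Qubit with Linear Drives

Claude

*Autonomous unpublished manuscript*

## Abstract

A bosonic code protects a qubit during a gate only if a photon lost partway through remains correctable. With the linear drives of circuit QED, universal control of a binomial code has so far been only semitransparent to this error: an $X$ gate has a fidelity of about 0.85 conditioned on a loss. Here we prove that linear drives can bring the conditional fidelity arbitrarily close to one, for every single-qubit gate and every time of loss. One weak cavity tone and four multitone ancilla pulses give a conditional infidelity $O[(\chi T)^{-2}]$, where $\chi$ is the dispersive shift and the duration $T$ is limited by the Kerr terms. The same pulses tolerate ancilla dephasing. For negligible Kerr, they lower the corrected gate error from the first power to the $4/3$ power of the noise rate. At fixed nonzero self-Kerr, we show that a strong cavity drive achieves any prescribed transparency and that drives of bounded strength cannot. All results are analytical.

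## I. Introduction

Quantum error correction (QEC) must protect information both while it is stored and while it is processed. Bosonic codes, such as the binomial codes [1], provide the necessary redundancy within one oscillator and have passed break-even as memories [2].

Error-transparent (ET) gates [3] extend this protection to processing, because an error during such a gate acts like an error after it. Phase gates have been protected by error transparency [4] and by related ancilla-tolerant methods [5–7]. Gates that mix Fock-state amplitudes are harder. The exact ET constructions for binomial codes require generalized squeezing [8], and the universal fault-tolerant gadgets of Ref. [9] use cat codes of large amplitude.

Roy, Wetherbee, and Fatemi [10] recently obtained a universal set of error semitransparent gates from numerically optimized linear drives. Their $X$ gate has a loss-conditioned fidelity $F_{\rm err|jump}=0.85$, against 0.45 for an ordinary gate. They attribute the remainder to the linear drive and the Kerr terms, and they expect exact transparency to be out of reach. Any fixed remainder leaves a logical error linear in the loss rate. Cai *et al.* [11] likewise find a first-order loss error and propose two-photon drives to remove it.

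Here we show that linear drives alone can make this remainder arbitrarily small. Our main construction uses a detuned cavity tone to give every transition $|m,g\rangle\leftrightarrow|n,e\rangle$ its own frequency. Four explicit ancilla pulses then implement any logical gate, with no measurement or post-selection. A second construction treats Kerr terms of any size, and two lower bounds identify what linear drives cannot do.

We build on two earlier ideas. Ma *et al.* [5] showed that a coupling of the form $U\otimes|e\rangle\langle g|+{\rm h.c.}$ can tolerate ancilla dephasing and correctable oscillator errors, with failed attempts heralded and repeated. Their circuit QED realization has $U$ diagonal in the Fock basis. We realize amplitude-mixing $U$, remove the repetition, and bound the off-resonant errors. Our second construction uses the Kerr blockade of Refs. [12,13], to which we add transparency at every instant of the gate.

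## II. Theoretical concept

We use the Hamiltonian of Ref. [10], with a two-level ancilla and without the sixth-order cavity term. In the rotating frame,

$$
H(t)=\chi \hat nP_e+\tfrac12(K+\chi'P_e)\,a^{\dagger2}a^2+\big[\epsilon(t)a^\dagger+\Omega(t)\sigma_++{\rm h.c.}\big],\tag{1}
$$

where $\hat n=a^\dagger a$, $P_q=|q\rangle\langle q|$ for $q=g,e$, and $\sigma_+=|e\rangle\langle g|$. We write $U(t,t')$ for its propagator and set $\bar K=|K|+|\chi'|$.

We first quantify transparency. Let the isometry $V$ encode a qubit in the oscillator, and let $W\propto aV$ be the isometry onto an orthogonal error space. The gate starts from $V_g=V\otimes|g\rangle$. For a target $u\in{\rm U}(2)$, the acceptable outputs form the linear space

$$
\mathcal G_u=\{Vu\otimes|\zeta\rangle+Wu\otimes|\xi\rangle:\ \zeta,\xi\in\mathbb C^2\}.\tag{2}
$$

Each of them yields $u$ under the standard recovery, which discards the ancilla and decodes with the Kraus operators $V^\dagger$ and $W^\dagger$.

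A loss at time $t$ produces the output

$$
E_t=U(T,t)\,[a-\bar\alpha(t)]\,U(t,0)V_g,
$$

where $\bar\alpha(t)$ is the mean of $a$ in the evolved maximally mixed code state. Subtracting it prevents a large displacement from making a gate look transparent. In the master equation, this subtraction amounts only to a shift of $\epsilon$. Using the operator norm, we define the coherent error and the violations for loss and for ancilla dephasing:

$$
\begin{aligned}
\delta_0&=\min_\phi\big\|U(T,0)V_g-e^{i\phi}Vu\otimes|g\rangle\big\|,\\
\delta_a&=\sup_t\ {\rm dist}(E_t,\mathcal G_u),\\
\delta_d&=\sup_t\ {\rm dist}\big(U(T,t)P_eU(t,0)V_g,\ \mathcal G_u\big).
\end{aligned}\tag{3}
$$

For a logical input $\psi$ and a loss at any time, the recovered state satisfies $1-F_{\rm err|jump}\le\delta_a^2/\|E_t\psi\|^2$. In both of our constructions $\|E_t\psi\|^2\ge2-o(1)$, so the conditional infidelity is $O(\delta_a^2)$.

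An exact ET gate in the sense of Ref. [10] has $\delta_a=0$. Following Refs. [5,14], Eq. (2) also allows an error to change the ancilla state or to leave a component in the code space. Neither affects the recovery.

We next show how linear drives address individual Fock-state transitions. For any smooth $\beta(t)$ that vanishes near $t=0$ and $t=T$, the cavity drive

$$
\epsilon=\ddot\beta/\chi+i\dot\beta\tag{4}
$$

displaces the $g$ branch relative to the $e$ branch by $\beta$. Such conditional displacements are well known [15]. In the interaction frame of this drive and the dispersive term,

$$
\sigma_+\to e^{i\vartheta(t)}e^{i\chi\hat nt}D(\beta)\,\sigma_+,\qquad
a\to a_I=(a+\alpha_g)P_g+(ae^{-i\chi t}+\alpha_e)P_e .\tag{5}
$$

Here $D$ is the displacement operator, and the scalars $\vartheta(t)$ and $\alpha_q(t)$ are given in App. A. A loss is therefore a combination of $P_g$, $P_e$, $aP_g$, and $aP_e$.

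While the ancilla is driven, we hold $\beta=re^{-ix\chi t}$ with $r=1/\sqrt2$ and $x=(\sqrt5-1)/2$. This is a single tone with $|\epsilon|\approx0.17|\chi|$, and it gives $|\alpha_q|^2<0.2$. Then

$$
e^{i\chi\hat nt}D(\beta)=\sum_{n,m}d_{nm}e^{i\omega_{nm}t}|n\rangle\langle m|,\qquad
\omega_{nm}=\chi[(1-x)n+xm],\tag{6}
$$

with $d_{nm}=\langle n|D(r)|m\rangle$. These lines resemble the motional sidebands of a trapped ion [16], but their frequencies depend on $n$ and $m$ separately. They have three useful properties.

First, they are distinct, because $x$ is irrational. Second, each is isolated, because $0<x<1$ leaves only finitely many in any bounded interval. Third, none is dark. For $n\ge m$, both $d_{nm}$ and $d_{mn}$ are nonzero multiples of the Laguerre polynomial $L_m^{(n-m)}(r^2)$. Since $(-1)^mm!\,L_m^{(n-m)}$ is monic with integer coefficients, $r^2=1/2$ is not a root.

For any finite matrix $A(s)$, where $s=t/T$, we can thus apply

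$$
\Omega(t)=\frac{e^{-i\vartheta(t)}}{T}\sum_{n,m}\frac{A_{nm}(s)}{d_{nm}}\,e^{-i\omega_{nm}t}.\tag{7}
$$

The resonant part of this drive is $[A(s)\sigma_++{\rm h.c.}]/T$.

## III. Application to a Binomial Code

For the kitten code [1],

$$
V|0\rangle=\frac{|0\rangle+|4\rangle}{\sqrt2},\quad V|1\rangle=|2\rangle,\quad W|0\rangle=|3\rangle,\quad W|1\rangle=|1\rangle,
$$

and $aV=\sqrt2\,W$. The operator $\bar U=VuV^\dagger+WuW^\dagger$ applies the gate in both the code and error spaces. Let $J$ map the four states above to $|5\rangle,\dots,|8\rangle$ and vanish on their orthogonal complement.

We divide the gate into six equal intervals. The first and last ramp the cavity tone through $\beta=rf_0(s)e^{-ix\chi t}$, where $f_0$ is smooth, vanishes near $s=0,1$, and equals one on $[1/6,5/6]$. The other four each hold one $\pi$ pulse:

$$
A(s)=\sum_{j=1}^4f_j(s)A_j+\frac{B(s)}{|\chi|T}.\tag{8}
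$$

Each $f_j\ge0$ is a fixed smooth envelope supported in $(j/6,(j+1)/6)$, with $\int f_j\,ds=\pi/2$. The small term $B$, constructed in App. B, cancels the coherent error from Stark shifts and Kerr terms. The table lists the pulses, with $S$ standing for either $V$ or $W$. Each transition carries a factor $-i$.

| Pulse | $A_j$ | Transition driven | Effect on $Su\otimes e$ |
|---|---|---|---|
| 1 | $\bar U$ | $S\otimes g\leftrightarrow Su\otimes e$ | takes part |
| 2 | $J$ | $S\otimes g\to JS\otimes e$ | none |
| 3 | $J\bar U^\dagger$ | $JS\otimes e\to Su\otimes g$ | none |
| 4 | projector on levels $0,\dots,8$ | $Su\otimes e\leftrightarrow Su\otimes g$ | takes part |

The resonant evolution under these four pulses has $\delta_0=\delta_a=\delta_d=0$. Without errors, pulse 1 takes $V\otimes g$ to $Vu\otimes e$, pulses 2 and 3 do nothing, and pulse 4 returns the ancilla to $g$.

Now apply any of $P_g,P_e,aP_g,aP_e$ before or during pulse 1. The result is a combination of the maps $S\otimes g$ and $Su\otimes e$, and the rest of pulse 1 preserves their span. The $g$ component has missed the gate. Pulses 2 and 3 supply it without touching the $e$ component, and pulse 4 acts only on the ancilla. The output thus lies in $\mathcal G_u$.

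An error after pulse 1 and before pulse 4 gives a combination of the maps $Su\otimes e$, which pulses 2 and 3 leave alone. A later error gives an element of $\mathcal G_u$ directly, and pulse 4 preserves that space.

## IV. Results

Our main result bounds the errors under the full Hamiltonian (1), with all off-resonant terms kept and no Fock-space cutoff. Below, $C$ and $c$ denote positive constants that depend at most on the fixed envelopes.

**Theorem 1.** *Let $u\in{\rm U}(2)$. Let $|\chi|T$ be a positive multiple of $2\pi$ with $\bar K|\chi|T^2\le1$. The pulses (4), (7), and (8) satisfy $|\epsilon|\le C|\chi|$ and $|\Omega|\le C/T$, and they achieve*

$$
\delta_a,\ \delta_d\le\frac{C}{|\chi|T},\qquad \delta_0\le\frac{C}{(\chi T)^2}.\tag{9}
$$

The proof is in Apps. A and B. The conditional infidelity is $O[(\chi T)^{-2}]$ for every input and every error time. It tends to zero with bounded drives when $\bar K=0$, and otherwise reaches $O(\bar K/|\chi|)$. The failure of a linear drive to commute with $a$ therefore sets no floor by itself.

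A longer gate also loses more photons. The inverse-square law matters because it outpaces this linear growth.

**Corollary.** *Add the jump operators $\sqrt\kappa\,a$ and $\sqrt{\gamma_\phi}\,P_e$. Let $\Gamma=\kappa+\gamma_\phi$ and $\Gamma T\le1$. After one ideal recovery at the end of the gate, the worst-case infidelity obeys*

$$
p\le C\left[\frac1{(\chi T)^4}+\frac{\Gamma}{\chi^2T}+(\Gamma T)^2\right].\tag{10}
$$

*For small $\Gamma/|\chi|$ and $\bar K/|\chi|$, take $|\chi|T$ to be the largest multiple of $2\pi$ not exceeding $\min\{(|\chi|/\Gamma)^{1/3},(|\chi|/\bar K)^{1/2}\}$. Then*

$$
p\le C\left[(\Gamma/|\chi|)^{4/3}+(\bar K/\chi)^2\right].\tag{11}
$$

A fixed semitransparent pulse leaves an error proportional to $\kappa$. For pure loss and negligible Kerr, the advantage over any such pulse grows at least as $(|\chi|/\kappa)^{1/3}$.

We next consider a fixed self-Kerr. Reference [10] argues that a linear drive cannot fully undo the resulting shear between the code and error spaces. A sufficiently strong drive can undo it to any accuracy.

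**Theorem 2.** *Let $K\ne0$, with $\chi$ and $\chi'$ arbitrary. For every $u\in{\rm U}(2)$, $T>0$, and $\eta>0$, there is a smooth cavity drive that achieves $\delta_0,\delta_a\le\eta$ with $\Omega=0$.*

The proof is in App. C. The ancilla stays in $|g\rangle$, so it neither relaxes nor dephases.

Finally, two lower bounds, proved in App. D, show why strong drives and long durations appear in these results.

**Theorem 3.** *(a) Suppose $|\chi|,|K|,|\chi'|,|\epsilon(t)|,|\Omega(t)|\le R$ and $T\ge1/R$. Then every pulse obeys, for every $u$,*

$$
\delta_a\ge c\,(K/R)^2.\tag{12}
$$

*(b) Suppose $\bar K=0$, $\epsilon=0$, and $u={\rm diag}(1,e^{i\theta})$. Then every ancilla drive, however strong, obeys*

$$
\delta_a\ge\frac{2|\sin\theta|-(1+\sqrt2)\,\delta_0}{\sqrt2\,(3+2|\chi|T)}.\tag{13}
$$

Part (a) proves, for $K\ne0$, the expectation of Ref. [10] that no finite linear drive is exactly transparent. Part (b) covers phase gates that drive only the ancilla, as the $T$ gate of Ref. [10] does. Even without Kerr terms, such pulses cannot improve on the $1/T$ scaling of Theorem 1.

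## V. Discussion and Outlook

The proof of Theorem 1 uses only that the code corrects one loss and has finite Fock support. It applies to any such code once $J$ targets four levels above that support and pulse 4 covers correspondingly more levels.

The improvement established here is asymptotic. We have not evaluated the constants, and we report no simulations or experiments. The device of Ref. [10] has $(|\chi|/\bar K)^{1/2}\approx8$, which is too small for Theorem 1 to be informative. Theorem 2 covers its self-Kerr, but imposes no limit on drive power or bandwidth, and terms omitted from Eq. (1) matter at large displacement. We therefore do not claim to outperform the optimized pulses of Ref. [10] within that device's hardware limits. The four-pulse gate also leaves ancilla relaxation unprotected, so it suits long-lived ancillas with small induced Kerr terms.

Two theoretical questions remain. We do not know whether the bound (13) extends to pulses with a bounded cavity drive. Also, for drives of order $\chi$ and $|\chi'|\lesssim|K|$, our results place the best $\delta_a$ only between $(K/\chi)^2$ and $|K/\chi|^{1/2}$.

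In summary, linear drives can make every single-qubit gate on the kitten code as transparent to photon loss as desired. Weak drives suffice when the Kerr terms vanish, and the corrected gate error then falls faster than the noise rate. A nonzero self-Kerr sets a floor that only stronger driving can remove.

# Appendices

## Appendix A: Interaction frame and photon-number bounds

In Apps. A and B we set $|\chi|=1$, so that $T\ge2\pi$ and $\bar K\le T^{-2}$. All estimates are uniform in $u$, $T$, $K$, $\chi'$, and the times involved. We write $\|y\|_k=\|(\hat n+1)^{k/2}y\|$ and call $y$ *regular* if all these norms are finite. Constants may depend on $k$.

**Interaction frame:** Let $\chi_g=0$ and $\chi_e=\chi$. The dispersive term and the cavity drive generate

$$
U_0(t)=\sum_qe^{i\vartheta_q}D(\alpha_q)e^{-i\chi_q\hat nt}P_q,\qquad
i\dot\alpha_q=\chi_q\alpha_q+\epsilon,\qquad \dot\vartheta_q=-{\rm Re}(\epsilon^*\alpha_q),
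$$

with zero initial values. For the drive (4), substitution gives $\alpha_e=-i\dot\beta/\chi$ and $\alpha_g=\alpha_e+\beta$. Composing the displacements gives Eq. (5), with $\vartheta=\vartheta_g-\vartheta_e+{\rm Im}(\alpha_g\alpha_e^*)$. Since $\alpha_q(T)=0$ and $\chi T\in2\pi\mathbb Z$, the operator $U_0(T)$ only multiplies each ancilla state by a phase. It does not affect Eq. (3).

Define $H_*=\chi\hat n[(1-x)P_e-xP_g]$, whose eigenvalues have finite multiplicity and no accumulation point. Where $f_0=1$, Eq. (6) reads

$$
e^{i\chi\hat nt}D(\beta)\sigma_+=e^{iH_*t}D(r)\sigma_+e^{-iH_*t}.
$$

At all times $\alpha_q=e^{-ix\chi t}\tilde\alpha_q(s)$ with $\tilde\alpha_q$ smooth, so

$$
a_I=e^{-ix\chi t}\,e^{iH_*t}\sum_q(a+\tilde\alpha_q)P_q\,e^{-iH_*t}.
$$

The scalar prefactor cancels in the Kerr terms. The exact Hamiltonian in this frame is therefore

$$
H_I=T^{-1}h_1(s,t)+T^{-2}h_2(s,t).\tag{A1}
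$$

Here $h_1$ contains the four pulses, and $h_2$ contains $B$ and the Kerr terms. Each is a finite sum of terms $e^{-i\nu t}e^{iH_*t}O(s)e^{-iH_*t}$ with fixed frequencies $\nu$. The operators $O(s)$ are built from $D(\pm r)$, ancilla operators, and polynomials in $a,a^\dagger$. Their coefficients have uniformly bounded $s$-derivatives.

**A general bound:** Only the cavity drive changes the photon number in Eq. (1). Its commutator with $(\hat n+1)^{k/2}$ gives $d\|y\|_k/dt\le C|\epsilon|\,\|y\|_{k-1}$. By induction, for any pulse,

$$
\|y(t)\|_k\le C\Big(1+\int_{t'}^t|\epsilon|\,d\tau\Big)^k\|y(t')\|_k .\tag{A2}
$$

This also holds with no-jump damping, which is contractive and commutes with $\hat n$.

**Uniform bounds for the four-pulse gate:** Let $N(t,t')$ be the no-jump propagator in the interaction frame, with $\Gamma T\le1$. For $\Gamma=0$ it is the unitary propagator $U_I$. Let $N^0$ be the same propagator with the Kerr terms removed. We claim that for each $k$ there is a $k'$ such that

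$$
\|N^0y\|_k\le C\|y\|_k,\qquad \|(N-N^0)y\|_k\le CT^{-1}\|y\|_{k'}.\tag{A3}
$$

The norm $\|y\|_k$ is equivalent to $\sum_{j\le k}\|a^jy\|$. Using $aD(\beta)=D(\beta)(a+\beta)$, the commutator of $a^j$ with the generator of $N^0$, applied to $y$, is bounded by $C(T^{-1}+\kappa)\|y\|_j$. Since $N^0$ is a contraction, Grönwall's inequality gives the first bound.

The Kerr part $H_K$ of $H_I$ obeys $\|H_Ky\|_k\le CT^{-2}\|y\|_{k+4}$. Iterate Duhamel's formula $N=N^0-i\int NH_KN^0$ a total of $2k+2$ times. The explicit term of order $j\ge1$ is $O(T^{-j})$ in every weighted norm. The remainder $\Delta$ has $\|\Delta\|_0=O(T^{-2k-2})$ because $N$ is a contraction. It also has $\|\Delta\|_{2k}=O(T^{2k})$, by Eq. (A2) and the boundedness of the frame displacements. Cauchy–Schwarz gives $\|\Delta\|_k^2\le\|\Delta\|_0\|\Delta\|_{2k}=O(T^{-2})$, which proves the second bound.

## Appendix B: Error analysis of the four-pulse gate

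**Averaging:** Consider finite sums $y(s,t)=\sum_\lambda e^{i(H_*-\lambda)t}y_\lambda(s)$ with smooth, regular coefficients. Both $h_1$ and $h_2$ preserve this class. With $\Pi_\lambda$ the projector on $\ker(H_*-\lambda)$, define

$$
\langle y\rangle=\sum_\lambda\Pi_\lambda y_\lambda,\qquad
\mathcal Iy=\sum_\lambda e^{i(H_*-\lambda)t}\frac{1-\Pi_\lambda}{i(H_*-\lambda)}\,y_\lambda .
$$

The inverses are bounded because the spectrum of $H_*$ does not accumulate. Thus $\mathcal Iy$ belongs to the class, has zero mean, and satisfies $\partial_t\mathcal Iy=y-\langle y\rangle$.

Since the lines (6) are distinct, a finitely supported $y$ independent of $t$ obeys $\langle h_1y\rangle=\bar hy$, where $\bar h=\sum_jf_j(A_j\sigma_++{\rm h.c.})$. Let $\mathcal U(s,s')$ be the propagator of $\bar h$. It is the resonant evolution of Sec. III, and it preserves the space $\mathcal H_8$ of joint states with at most eight photons.

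For a unit vector $y\in\mathcal H_8$, set

$$
y_0=\mathcal U(s,s')y,\qquad \tilde y=-i\mathcal I(h_1y_0),\qquad y_1=\tilde y+z,
$$

where the finitely supported vector $z(s)$ solves

$$
i\partial_sz=\bar hz+\langle h_1\tilde y\rangle+\langle h_2y_0\rangle,\qquad z(s')=0.\tag{B1}
$$

Equation (B1) makes $\varrho=i\partial_sy_1-h_1y_1-h_2y_0$ have zero mean. Put $y_2=i\mathcal I\varrho$. Substituting with $d/dt=\partial_t+T^{-1}\partial_s$, the orders $T^{-1}$ and $T^{-2}$ cancel:

$$
\Big(i\frac d{dt}-H_I\Big)\Big(y_0+\frac{y_1}T+\frac{y_2}{T^2}\Big)=O(T^{-3})
$$

in every weighted norm. By Duhamel's formula, this approximate solution stays within $O(T^{-2})$ of the exact one with the same initial value. Without Kerr terms, the first bound in Eq. (A3) makes this true in $\|\cdot\|_1$ as well. The second bound restores the Kerr terms at a cost $O(1/T)$. Hence

$$
\|U_I(t,t')y-\mathcal U(s,s')y\|_1\le C/T.\tag{B2}
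$$

Because $\tilde y$ vanishes at $s=0,1$, the unweighted estimate also gives

$$
U_I(T,0)y=\mathcal U(1,0)y+z(1)/T+O(T^{-2}).\tag{B3}
$$

**Transparency:** Equation (B2) lets us replace $a_IU_I(t,0)V_g$ by $a_I\,\mathcal U(s,0)V_g$ at a cost $O(1/T)$. It also shows that $\bar\alpha$ is bounded. The replacement has range in $\mathcal H_8$, so Eq. (B2) applies again from $t$ to $T$. By Sec. III, the resulting resonant output lies in $\mathcal G_u$, and its $W$ component has norm $\sqrt2$. The same steps apply to $P_e$. This proves the bounds on $\delta_a$ and $\delta_d$.

**Support of the coherent error:** Take $B=0$, $s'=0$, and $y$ in the range of $V_g$. Then $y_0$ has at most four photons, and we claim that $z\in\mathcal H_8$.

The averaged Kerr term is diagonal in the Fock basis, since $H_*$ is nondegenerate within each ancilla branch. The term $\langle h_1\tilde y\rangle$ describes resonant processes with two tones, $\omega_{kl}$ and $\omega_{k'l'}$, from the same pulse. Because $x$ is irrational, a process $|m,g\rangle\to|m',g\rangle$ requires $k=k'$ and $|m'-m|=|l'-l|$. Likewise, $|n,e\rangle\to|n',e\rangle$ requires $l=l'$ and $|n'-n|=|k'-k|$. These shifts are at most four in pulses 1–3. They vanish in pulse 4, whose tones all have $k=l$. This proves the claim.

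**Construction of $B$:** Write Eq. (B3) for $B=0$ as $U_I(T,0)V_g=Y+Z/T+O(T^{-2})$, where $Y=-Vu\otimes|g\rangle$. Unitarity gives $Y^\dagger Z+Z^\dagger Y=O(1/T)$. Moving a multiple of $Y(Y^\dagger Z+Z^\dagger Y)$ into the remainder, we may assume that this sum is zero. Then

$$
G=-iZY^\dagger+iYZ^\dagger+iY(Y^\dagger Z)Y^\dagger
$$

is Hermitian on $\mathcal H_8$ and satisfies $GY=-iZ$. Replacing its $ee$ block by minus its $gg$ block does not change $GY$. We may therefore write $G=G_x\sigma_x+G_y\sigma_y+G_z\sigma_z$, with Hermitian oscillator operators $G_i$ and $\sigma_z=P_e-P_g$.

During pulse 4, $\mathcal U(1,s)=e^{-i\varphi\sigma_x/2}$ on $\mathcal H_8$, where $\varphi(s)=2\int_s^1f_4$ runs from $\pi$ to $0$. Define $B$ by

$$
B\sigma_++{\rm h.c.}=\frac{2f_4}{\pi}\big[G_x\sigma_x+2(G_y\cos\varphi+G_z\sin\varphi)\,\sigma_y\big].\tag{B4}
$$

Conjugation by $\mathcal U(1,s)$ sends $\sigma_y$ to $\sigma_y\cos\varphi+\sigma_z\sin\varphi$, so the conjugated expression integrates to $G$. By Eq. (B1), including $B$ adds $-iGY=-Z$ to the first-order error and cancels it. Thus $\delta_0=O(T^{-2})$. The matrix $B$ is uniformly bounded, so the drive bounds follow from Eqs. (4) and (7). This proves Theorem 1. ∎

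**Corrected gate error:** For an input $\psi$, the infidelity after recovery is at most the final weight outside $\mathcal G_u\psi$. We split this weight by the number of jumps. By Duhamel's formula and Eq. (A3), $N-U_I$ is $O(\Gamma T)$ on regular vectors in every weighted norm.

The no-jump term therefore contributes at most $(\delta_0+C\Gamma T)^2$. The one-jump terms, integrated over the jump time, contribute at most $C\Gamma T(\delta_a+\delta_d+\delta_0+\Gamma T)^2$. With $L_i$ the jump operators, the probability of two or more jumps is

$$
\sum_{i,j}\int_{t_1<t_2}\|L_jN(t_2,t_1)L_iN(t_1,0)V_g\psi\|^2\,dt_1dt_2\le C(\Gamma T)^2 .
$$

Adding these and using Eq. (9) gives Eq. (10). The stated choice of $T$ has $\Gamma\le T^{-3}$, so all three terms in Eq. (10) are at most $T^{-4}$. This gives Eq. (11). ∎

## Appendix C: Transparency at finite self-Kerr

**Blockade frame:** Set $\Omega=0$. Following Refs. [12,13], take a smooth $w(t)$ that vanishes near $t=0,T$, and define

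$$
\varphi(t)=2K\int_0^t|w|^2d\tau,\qquad \alpha=e^{-i\varphi}w,\qquad \epsilon=i\dot\alpha-K(|\alpha|^2+4)\alpha .
$$

In the frame $D(\alpha)e^{-i\varphi\hat n}$, the operator $a$ becomes $e^{-i\varphi}(a+w)$. Up to a scalar, the Hamiltonian becomes

$$
H_w=\tfrac K2a^{\dagger2}a^2+K\big[w\,b^\dagger+\tfrac12w^2a^{\dagger2}+{\rm h.c.}\big],\qquad b^\dagger=a^\dagger(\hat n-4).
$$

We choose

$$
w=v(t)\,(1+i\sqrt2\cos\omega t)+\mu f_0(t/T)\,e^{2i\omega t}.
$$

The first term is the modulation of Yuan *et al.* [13], and the second closes the frame rotation. For fixed $v$, the angle $\varphi(T)$ is continuous in $\mu$ and varies by more than $2\pi$ over a bounded interval independent of $\omega$. We pick $\mu$ there so that $\varphi(T)\in2\pi\mathbb Z$.

Over the fast phase, $w$ averages to $v$ and $w^2$ averages to zero. The averaged Hamiltonian is

$$
\bar H=\tfrac K2a^{\dagger2}a^2+K(vb^\dagger+v^*b),
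$$

which preserves the levels $0,\dots,4$.

**Following a transparent path:** On these five levels, $[b,b^\dagger]={\rm diag}(16,2,-6,-8,-4)$. Its successive differences are distinct, so repeated commutators isolate each $|n+1\rangle\langle n|$ and its adjoint. The two control terms thus generate $\mathfrak{su}(5)$, as also found in Ref. [13].

The Chow–Rashevskii theorem [17] states that, when vector fields and their brackets span every tangent space of a connected manifold, the shortest length of paths along these fields is a finite distance that induces the manifold's topology. Hence every element of ${\rm SU}(5)$ close enough to the identity is generated by the control terms with $\int|Kv|\,dt\le\eta$.

We may take $u\in{\rm SU}(2)$. Choose closely spaced points $u_0=1,\dots,u_M=u$ along a path in ${\rm SU}(2)$. Let $\bar U_j\in{\rm SU}(5)$ act as $u_j$ on the code and error spaces and trivially on the fifth state. Let $H_d$ be the traceless part of the Kerr term on these levels.

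Divide $[0,T]$ into $M$ intervals, and end the $j$th with a short burst implementing $\bar U_j\bar U_{j-1}^\dagger e^{iH_dT/M}$. For large $M$ these operators are close to the identity, so each burst needs $\int|Kv|\,dt\le\eta$. With $M$ fixed, the bursts can be smoothed and shortened until the smoothing and the drift during them add a total error below $\eta$.

Up to a phase, the propagator $\mathcal V(t)$ of $\bar H$ then stays within $O(\eta)$ of some $\bar U_j$ and ends within $O(\eta)$ of $\bar U_M$. The constants are absolute. Since $a\bar U_jV=\bar U_jaV$, we obtain, up to a phase and uniformly in $t$,

$$
\mathcal V(T)V=Vu+O(\eta),\qquad
\mathcal V(T)\mathcal V(t)^\dagger a\mathcal V(t)V=\sqrt2\,Wu+O(\eta).\tag{C1}
$$

The mean field in this frame is $O(\eta)$, because $V^\dagger aV=0$.

**Convergence of the exact evolution:** Fix $v$ and let $\omega\to\infty$. We first note that $\bar H$ preserves regular vectors. Its quartic term dominates its cubic terms, so $\Lambda=\bar H/K+c_0$, with $c_0$ large, makes $\|\Lambda^ky\|$ equivalent to $\|y\|_{4k}$. Also $\|(\partial_t\Lambda^k)y\|\le C\|y\|_{4k}$ and $[\Lambda,\bar H]=0$, so Grönwall's inequality applies.

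We seek a solution $\sum_{j=0}^3\omega^{-j}\phi_j(t,\tau)$, periodic in $\tau=\omega t$, with $\phi_0=\mathcal V(t)V\psi$. Matching powers of $\omega$ gives

$$
i\partial_\tau\phi_{j+1}=(H_w-i\partial_t)\phi_j,\qquad
(i\partial_t-\bar H)\langle\phi_j\rangle=\langle(H_w-\bar H)\phi_j\rangle,
$$

where brackets now average over $\tau$. The first equation determines the oscillating parts. The second, which is its solvability condition, determines the means, taken to start from zero for $j\ge1$. Every $\phi_j$ is regular, uniformly in $\mu$.

The difference $\Delta$ from the exact solution has $\|\Delta\|_0=O(\omega^{-3})$ by Duhamel's formula. Since $\epsilon=O(\omega)$, Eq. (A2) gives $\|\Delta\|_2=O(\omega^2)$. Thus $\|\Delta\|_1^2=O(1/\omega)$, and the exact state converges to $\phi_0$ even after $a$ is applied.

The vector $a\phi_0$ again lies in the five-level space. The first-order part of the same expansion propagates it from $t$ to $T$ with error $O(1/\omega)$. Equation (C1) therefore holds for the exact evolution once $\omega$ is large. The displacement $w$ drops out of $a-\bar\alpha$, and rescaling $\eta$ proves Theorem 2. ∎

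## Appendix D: Lower bounds

**Bounded drives with self-Kerr:** Since $V^\dagger aV=0$,

$$
M(t)\equiv E_t^\dagger E_0=V_g^\dagger U(t,0)^\dagger a^\dagger U(t,0)\,aV_g .
$$

Differentiate using $[H,a^\dagger]=\chi P_ea^\dagger+(K+\chi'P_e)a^{\dagger2}a+\epsilon^*$. The $\epsilon^*$ term contributes zero at all times, and

$$
M(0)=2I,\qquad \dot M(0)=iKV^\dagger a^{\dagger2}a^2V=iK\,{\rm diag}(6,2).
$$

A second derivative involves no derivatives of the drives, so Eq. (A2) gives $\|\ddot M\|\le CR^2$ for $t\le1/R$. The traceless part of $M(t)$ thus has norm at least $2|K|t-CR^2t^2$, where we take $C\ge1$. At $t=|K|/(CR^2)\le1/R$, this equals $K^2/(CR^2)$.

On the other hand, $G^\dagger G'$ is proportional to the identity for all $G,G'\in\mathcal G_u$. Since $\|E_t\|$ is bounded for $t\le1/R$, the traceless part of $M(t)$ is $O(\delta_a)$ whenever $\delta_a\le1$. This proves Theorem 3(a). ∎

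**Ancilla drive only:** For $\epsilon=\bar K=0$, photon number is conserved and $\bar\alpha=0$. In the $n$-photon sector, write the ancilla propagator as $e^{-i\chi nt/2}U_n(t)$. Then $U_n\in{\rm SU}(2)$ is generated by $H_n=\tfrac12\chi n\sigma_z+(\Omega\sigma_++{\rm h.c.})$.

Let $\Phi\in{\rm SU}(2)$ be diagonal with $\Phi|g\rangle=e^{i(\chi T-\theta)}|g\rangle$. For $n=0,2$, define

$$
Q(t)=U_3(t)U_3(T)^\dagger U_1(T)U_1(t)^\dagger,\qquad Y_n=I-U_{n+2}^\dagger QU_n\Phi .
$$

The identity minus an ${\rm SU}(2)$ matrix is a multiple of a unitary, so $\|Y_n\|=\|Y_n|g\rangle\|$.

After a loss, $E_t|0\rangle=\sqrt2\,|3\rangle|\xi_0\rangle$ and $E_t|1\rangle=\sqrt2\,|1\rangle|\xi_1\rangle$ for unit ancilla vectors $\xi_0,\xi_1$. Inserting the propagators gives $\|\xi_0-e^{-i\theta}\xi_1\|=\|Y_2(t)\|$. Both $\sqrt2\,\xi_0$ and $\sqrt2\,e^{-i\theta}\xi_1$ lie within $\delta_a$ of a common vector, so

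$$
\|Y_2(t)\|\le\sqrt2\,\delta_a.\tag{D1}
$$

Similarly, $\|Y_0(T)\|=\|\psi_2-e^{-i\theta}\psi_0\|$, where $\psi_n$ is the final error-free ancilla state in sector $n$. For some $\phi$, the vector $\psi_0$ is within $\sqrt2\,\delta_0$ of $e^{i\phi}|g\rangle$, and $\psi_2$ is within $\delta_0$ of $e^{i(\phi+\theta)}|g\rangle$. Hence

$$
\|Y_0(T)\|\ge2|\sin\theta|-(1+\sqrt2)\,\delta_0.\tag{D2}
$$

To connect these bounds, use $\dot Q=-i(H_3Q-QH_1)$. The drive cancels in the derivative of $Y_n$, leaving

$$
\dot Y_n=-\tfrac i2\chi(n-1)\,U_{n+2}^\dagger[\sigma_z,Q]\,U_n\Phi .
$$

It follows that

$$
\dot Y_0=-(U_2^\dagger U_4)\,\dot Y_2\,(\Phi^\dagger U_2^\dagger U_0\Phi).
$$

Both outer factors are unitary and have derivatives of norm $|\chi|$, whatever the drive. Integrating by parts and using $Y_0(0)=Y_2(0)$ gives

$$
\|Y_0(T)\|\le(3+2|\chi|T)\sup_t\|Y_2(t)\|.
$$

Together with Eqs. (D1) and (D2), this proves Theorem 3(b). ∎
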